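\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}

\title{Minimal graphs over a thin obstacle: a short proof by entropy}
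\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 49Q05, 28A75}
\keywords{Thin obstacle problem, minimal surface, free boundary,
frequency function, entropy}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Focardi and Spadaro
on minimal graphs over a flat thin obstacle: solutions are $C^{1,1/2}$ on
either side of the obstacle, and their free boundary is rectifiable and has
locally finite measure. An entropy inequality for the heat flow takes the
place of the Reifenberg-type theorems.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns minimal graphs which are constrained to be nonnegative
along a hyperplane. The problem goes back to Nitsche \cite{Nit}. Lipschitz
solutions were constructed by Giusti \cite{Giu}, and Frehse \cite{Fre} proved
that their tangential derivatives are continuous. The linearized problem,
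named after Signorini, was understood first. There, H\"older continuity of
the gradient is due to Caffarelli \cite{Caf} (see also Ural'tseva
\cite{Ura}) and the optimal exponent to Athanasopoulos and Caffarelli
\cite{AC}. Almgren's frequency was brought into the subject by
Athanasopoulos, Caffarelli and Salsa \cite{ACS}, and the measure and
structure of the whole free boundary were determined by Focardi and Spadaro
\cite{FS18}.

The setting is that of \cite{FS20}. Let $n\ge1$, let $B_1$ be the unit ball
of $\R^{n+1}$, and put $B_1'=B_1\cap\{x_{n+1}=0\}$ and
$B_1^+=B_1\cap\{x_{n+1}>0\}$. Given $g\in C^2(\R^{n+1})$, even in $x_{n+1}$
and nonnegative on $\{x_{n+1}=0\}$, one considers
\begin{equation}\label{e:problem}
\min\Big\{\int_{B_1}\sqrt{1+|\nabla v|^2}\dd x\;:\;
v\in g+W^{1,\infty}_0(B_1),\ v\text{ even in }x_{n+1},\
v\ge0\text{ on }B_1'\Big\}.
\end{equation}
The \emph{coincidence set} of a solution $u$ is
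$\Lambda(u)=\{x\in B_1':u(x)=0\}$, and the \emph{free boundary} $\Gamma(u)$
is the boundary of $\Lambda(u)$ relative to $B_1'$. Our purpose is to give a
simpler proof of the main result of \cite{FS20}.

\begin{theorem}[Focardi--Spadaro]\label{t:main}
If $u$ solves \eqref{e:problem}, then
\begin{itemize}
\item[(i)] $u\in C^{1,1/2}_{\loc}(B_1^+\cup B_1')$;
\item[(ii)] $\Gamma(u)$ is $\cH^{n-1}$-rectifiable and its
$\cH^{n-1}$-measure is locally finite.
\end{itemize}
\end{theorem}

We also recover the Minkowski estimate of \cite{FS20}, cf.\
Theorem~\ref{t:fb}. The supplementary results of that paper, on regular
points and on the possible values of the frequency, are not revisited.

The original proof of (i) passes through Frehse's theorem, a $C^1$ result, a
penalization scheme, and the theorem of Simon and Wickramasekera \cite{SW} on
two-valued minimal graphs. Since then, Di~Fazio and Spadaro \cite{DFS} have
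proved $C^{1,\alpha}$ regularity for general nonlinear energies, and
Abbatiello, Andreucci and Spadaro \cite{AAS} have deduced the optimal exponent
from it by adapting the dichotomy argument of \cite{SW}. Other approaches are
due to Fern\'andez-Real and Serra \cite{FeSe}, in the parametric setting, and
very recently to Stanbury \cite{Sta}, through multi-valued functions. As for
(ii), the proofs known to us follow the scheme of \cite{FS18,DMSV}; see
\cite{FS20,AFS}. This requires an estimate on the spatial oscillation of the
frequency, a rigidity theorem for almost homogeneous solutions, an inductive
covering argument, the discrete Reifenberg theorem of Naber and Valtorta
\cite{NV}, and the rectifiability criteria of \cite{AT,NV}.

None of these results is used below. We rely only on the interior theory of
uniformly elliptic equations and on elementary measure theory. The proof has
three steps.

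In Section~\ref{s:alpha} we obtain $C^{1,\alpha}$ regularity directly from the
Lipschitz bound. The weak Harnack inequality makes the tangential gradient
decay at contact points, and a quadratic barrier shows that at free boundary
points the tangential gradient controls $u$ itself. The first argument is in
the spirit of \cite{Ura}, and the barrier is the one of \cite{Caf}.

In Section~\ref{s:optimal} we show that the classical frequency, without
weights, is almost monotone. The errors are exact derivatives of powers of
the radius and of the energy, a device borrowed from the theory of area
minimizing currents \cite{DS}. This one formula serves for both parts of the
theorem.

The main novelty is in Section~\ref{s:fb}. As in \cite{NV,DMSV,FS18}, small
variation of the frequency forces $\Gamma(u)$ to be close to a plane. To turn
this into a measure bound we place a probability measure along $\Gamma(u)$
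and let it evolve by the heat equation. The deviation from planes controls the
growth of the entropy, and the entropy controls the logarithm of the area. No
a priori mass bound enters, so there is no induction on scales.
Rectifiability follows by applying the same bound to a linearly stretched
copy of the set. The entropy identities involved are classical
\cite{Stam,Vil}, and their link with dimension is known in information theory
\cite{WV}. The closest use of them that we know of is by De~Philippis,
Gennaioli, Pigati and Rindler \cite{DGPR}, who obtain bounds in the opposite
direction, namely lower bounds on the size of a set carrying a measure
subject to a differential constraint.

\section{Preliminaries}\label{s:prelim}

We write $x=(x',x_{n+1})$, identify $\R^n$ with $\{x_{n+1}=0\}$, and set
$\nabla'=(\de_1,\dots,\de_n)$. The notation $B_r^+(z)$, $B_r'(z)$ is analogous
to $B_1^+$, $B_1'$, and $[\,\cdot\,]_{\alpha,U}$ is the H\"older seminorm on
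$U$. Throughout, $u$ solves \eqref{e:problem}, $L=\Lip(u)$,
$\Lambda=\Lambda(u)$ and $\Gamma=\Gamma(u)$. Until the end of
Section~\ref{s:alpha}, constants depend only on $n$ and $L$. Put
\[
A(p)=\frac{p}{\sqrt{1+|p|^2}},\qquad
a(p)=\Id-\frac{p\otimes p}{1+|p|^2}=\sqrt{1+|p|^2}\;\nabla A(p).
\]
By minimality,
\begin{equation}\label{e:vi}
\int_{B_1}A(\nabla u)\cdot\nabla\varphi\dd x\ge0
\qquad\text{for all }\varphi\in\Lip_c(B_1)\text{ with }
u+\varphi\ge0\text{ on }B_1'.
\end{equation}
(The odd part of $\varphi$ does not contribute, so $\varphi$ need not be
even.) Thus $u$ is a weak supersolution of $\dv A(\nabla u)=0$ in $B_1$, and a
weak solution in $B_1\setminus\Lambda$. These properties and the bound
$\Lip(u)\le L$ are preserved by the rescalings $u(z+rx)/r$, $z\in B_1'$.

We need the following standard estimates \cite[Theorems 8.17 and 8.18]{GT},
together with Caccioppoli's inequality.

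\begin{theorem}[De Giorgi, Moser]\label{t:dgm}
Let $b$ be a measurable symmetric matrix field on $B_{3/4}$ with
$(1+L^2)^{-3/2}\,\Id\le b\le\Id$. If $w\ge0$ is a weak subsolution and
$v\ge0$ a weak supersolution for $\dv(b\nabla\,\cdot\,)$ in $B_{3/4}$, then
\[
\sup_{B_{1/2}}w^2+\int_{B_{1/2}}|\nabla w|^2\le C\int_{B_{3/4}}w^2,
\qquad\quad
\int_{B_{1/4}}v\le C\inf_{B_{1/4}}v .
\]
\end{theorem}

\begin{lemma}\label{l:basic}
\textup{(i)} The function $u$ is smooth in $B_1\setminus\Lambda$, and its
restriction to $B_1^+$ is smooth up to $B_1'\setminus\Gamma$. If $x\in B_1^+$
and $B_d(x)\subset B_1\setminus\Gamma$, then
\begin{equation}\label{e:interior}
d\,|\nabla u(x)|+d^2|\nabla^2u(x)|\le C\sup_{B_d(x)}|u|.
\end{equation}
\textup{(ii)} Let $\varphi$ be smooth. If $u-\varphi$ has a local minimum at a
point of $B_1$, then $|\nabla\varphi|\le L$ and
$a(\nabla\varphi):\nabla^2\varphi\le0$ at that point. If it has a local
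maximum at a point of $B_1\setminus\Lambda$, then $|\nabla\varphi|\le L$ and
$a(\nabla\varphi):\nabla^2\varphi\ge0$ there.
\end{lemma}

\begin{proof}
(i) If a ball $B_d(x)$ misses $\Gamma$, its intersection with $\R^n$ is either
disjoint from $\Lambda$ or contained in $\Lambda$. Accordingly, $u$ or its odd
reflection is an $L$-Lipschitz weak solution in $B_d(x)$. Such a solution has
H\"older continuous gradient, with scale invariant bounds, by De~Giorgi's
theorem. Schauder's estimates for the linear operator $a(\nabla u):\nabla^2$
give smoothness and \eqref{e:interior}.

(ii) The gradient bound is clear, and so is the second assertion by (i).
Suppose that $a(\nabla\varphi):\nabla^2\varphi>0$ at a local minimum point
$x_0$. For suitable small $\eta>0$ and a suitable constant $c$, the function
$\tilde\varphi=\varphi-\eta|x-x_0|^2+c$ is a classical subsolution in a small
ball around $x_0$, lies below $u$ on its boundary, and exceeds $u$ at $x_0$.
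Testing both inequalities with $(\tilde\varphi-u)_+$ contradicts the strict
monotonicity of $A$.
\end{proof}

\section{$C^{1,\alpha}$ regularity}\label{s:alpha}

The aim of this section is the following estimate. Note that only the
tangential gradient appears on its right-hand side.

\begin{proposition}\label{p:alpha}
There are $\alpha,\theta\in(0,1)$ such that, if $z\in\Gamma$ and
$B_r(z)\subset B_1$, then
$u\in C^{1,\alpha}(B^+_{\theta r}(z)\cup B'_{\theta r}(z))$,
$\nabla u(z)=0$, and
\begin{equation}\label{e:alpha}
r^{-1}\sup_{B_{\theta r}(z)}|u|+r^\alpha[\nabla u]_{\alpha,B^+_{\theta r}(z)}
\le C\Big(\fint_{B_r(z)}|\nabla'u|^2\Big)^{1/2}.
\end{equation}
In particular $u\in C^{1,\alpha}_{\loc}(B_1^+\cup B_1')$, and
\begin{equation}\label{e:bc}
u\,\de_{n+1}u=0,\qquad \de_{n+1}u\,\nabla'u=0\qquad\text{on }B_1'.
\end{equation}
\end{proposition}

We prepare the proof with three lemmas. Set
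$m(z,r)=\|\nabla'u\|_{L^\infty(B_r(z))}$.

\begin{lemma}\label{l:tangential}
There is $\eta\in(0,1/2]$ such that, if $z\in\Lambda$ and
$B_r(z)\subset B_1$, then
\[
m(z,r/2)^2\le C\fint_{B_r(z)}|\nabla'u|^2,\qquad\quad
m(z,r/4)\le(1-\eta)\,m(z,r).
\]
\end{lemma}

\begin{proof}
We may take $z=0$ and $r=1$. Fix a unit vector $e\in\R^n$ and $0<h<1/32$, and
define in $B_{3/4}$
\[
w(x)=\frac{u(x+he)-u(x)}h,\qquad
b(x)=\int_0^1\nabla A\big((1-s)\nabla u(x)+s\nabla u(x+he)\big)\dd s .
\]
If $w(x)>0$ then $x+he\notin\Lambda$, since otherwise $x\in B_1'$ and
$u(x)<0$. So on the open set $\{w>0\}$ the translate $u(\cdot+he)$ is a
solution, while $u$ is a supersolution; that is, $\dv(b\nabla w)\ge0$ there.
Testing with $\varphi\min\{(w/t-1)_+,1\}$, where
$0\le\varphi\in C_c^1(B_{3/4})$, and letting $t\downarrow0$, we see that $w_+$
is a subsolution in $B_{3/4}$. Theorem~\ref{t:dgm} yields the first inequality
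as $h\downarrow0$, since $e$ is arbitrary.

For the second, assume $m:=m(0,1)>0$. As $|w|\le m$, the function
$v=1-w_+/m$ is a supersolution with values in $[0,1]$, and
$\int_{B_{1/2}}|\nabla v|^2\le C$. Consider the $n$-dimensional cylinder
\[
Z=\{\xi-te\,:\,\xi\in\R^n,\ \xi\perp e,\ |\xi|\le1/32,\ 0\le t\le1/8\}.
\]
Since $0\le u(x')\le m|x'|$ on $B_1'$, along each of its segments
\[
\int_0^{1/8}w(\xi-te)\dd t
=\frac1h\int_0^h\big(u(\xi+se)-u(\xi+se-e/8)\big)\dd s
\le m(|\xi|+h)\le\frac m{16}.
\]
Hence the mean of $w$ on $Z$ is at most $m/2$. As $w_+\le(w+m)/2$, the mean of
$v$ on $Z$ is at least $1/4$. By the bound on $\nabla v$,
\[
\int_Zv(x',s)\dd x'\ge\tfrac14\cL^n(Z)-C\sqrt s\qquad\text{for }0<s<1/16 .
\]
Thus $\int_{B_{1/4}}v\ge c>0$, and Theorem~\ref{t:dgm} gives $v\ge\eta$ in
$B_{1/4}$. This means $w\le(1-\eta)m$ there, for all $e$ and $h$.
\end{proof}

\begin{lemma}\label{l:barrier}
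There is $\tau\in(0,1)$ such that, if $z\in\Gamma$ and
$B_{2r}(z)\subset B_1$, then
\[
\sup_{B_{\tau r}(z)}|u|\le5\,r\,m(z,2r).
\]
\end{lemma}

\begin{proof}
Rescale so that $z=0$ and $r=1$, and put $m=m(0,2)$, $k=(n+1)(1+L^2)$ and
$\tau=1/(2\sqrt k)$. Choose $h\in[0,\tau]$ with
$M:=|u(0,h)|=\max_{|s|\le\tau}|u(0,s)|$. Since
\[
|u(x)-u(0,x_{n+1})|\le m\qquad\text{on }B_1'\times[-\tau,\tau],
\]
it suffices to show that $M\le4m$. Suppose that $M>4m$, so that $h>0$, and set
\[
U=B_1'\times(-h,h),\qquad P(x)=2M\big(|x'|^2-k\,x_{n+1}^2\big).
\]
Then $a(p):\nabla^2P\le-4M<0$ whenever $|p|\le L$. On the lateral boundary of
$U$ we have $P\ge3M/2>|u|$. On its two bases, $P\ge-M/2$ and
$|u-u(0,h)|<M/4$.

If $u(0,h)=M$, then $u+P>0$ on $\de U$ and $(u+P)(0)=0$. So $u+P$ has an
interior minimum, contrary to Lemma~\ref{l:basic}(ii).

If $u(0,h)=-M$, then $u-P<0$ on $\de U$. As $0\in\Gamma$, there is
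$\xi\in B_1'$ with $u(\xi)>0$ so close to $0$ that $u-P(\cdot-\xi)$ is still
negative on $\de U$. This function is positive at $\xi$ and nonpositive on
$\Lambda$. It therefore has a maximum in $U\setminus\Lambda$, again contrary
to Lemma~\ref{l:basic}(ii).
\end{proof}

\begin{lemma}\label{l:growth}
Let $\beta\in(0,1)$, $z\in\Gamma$ and $B_{4r}(z)\subset B_1$. If
$\sup_{B_s(y)}|u|\le S\,s^{1+\beta}$ for all $y\in\Gamma\cap B_{2r}(z)$ and
$s\le2r$, then $[\nabla u]_{\beta,B_r^+(z)}\le CS$ and $\nabla u(z)=0$.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,\Gamma)$. For $x\in B_r^+(z)$ we have
$B_{d(x)}(x)\subset B_{2d(x)}(y)$, where $y\in B_{2r}(z)$ is a point of
$\Gamma$ nearest to $x$. So \eqref{e:interior} gives
$|\nabla u|\le CSd^\beta$ and $|\nabla^2u|\le CSd^{\beta-1}$ in $B_r^+(z)$.
Take $x_1,x_2\in B_r^+(z)$ with $d(x_2)\le d(x_1)$. If
$d(x_1)\le2|x_1-x_2|$ we use the first bound. Otherwise $d\ge|x_1-x_2|$ on the
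segment $[x_1,x_2]$, and we integrate the second. In both cases
$|\nabla u(x_1)-\nabla u(x_2)|\le CS|x_1-x_2|^\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:alpha}]
Define $\alpha$ by $4^{-\alpha}=1-\eta$ and set $\theta=\tau/16$. For
$y\in\Gamma\cap B_{r/2}(z)$ and $s\le\tau r/8$, Lemmas~\ref{l:barrier} and
\ref{l:tangential} give
\[
\sup_{B_s(y)}|u|\le Cs\,m(y,2s/\tau)\le Cs\Big(\frac sr\Big)^\alpha m(y,r/4)
\le Cs\Big(\frac sr\Big)^\alpha\Big(\fint_{B_r(z)}|\nabla'u|^2\Big)^{1/2}.
\]
Lemma~\ref{l:growth}, applied with radius $\theta r$, proves \eqref{e:alpha}.
Away from $\Gamma$ we have Lemma~\ref{l:basic}(i). Finally, $\de_{n+1}u=0$ on
$B_1'\setminus\Lambda$ by symmetry, whereas $u=0$ and $\nabla'u=0$ on
$\Lambda$, which consists of minimum points of $u|_{B_1'}$.
\end{proof}

\section{Optimal $C^{1,1/2}$-regularity}\label{s:optimal}

Fix a compact set $K\subset\Gamma$ and a radius $r_0>0$ such that
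$B_{r_0/\theta}(z)\subset B_1$ for all $z\in K$. From now on constants may
depend on $u$, $K$ and $r_0$, but not on the point $z\in K$ or on the radius
$r\le r_0$. When $z$ is fixed we drop it from the notation, use it as the
origin of coordinates, and write $\|\cdot\|_r$ for the norm of $L^2(B_r(z))$.

\subsection{Frequency function}
With $\de_\nu$ denoting the radial derivative, set
\[
D(r)=\int_{B_r}|\nabla u|^2,\qquad H(r)=\int_{\de B_r}u^2,\qquad
I(r)=\frac{rD(r)}{H(r)},\qquad
Q(r)=\int_{\de B_r}\Big(\de_\nu u-\frac{I(r)}r\,u\Big)^2 .
\]

\begin{proposition}\label{p:frequency}
The functions $D$ and $H$ are positive and of class $C^1$ on $(0,r_0]$.
There is $\gamma>0$ such that, with $\psi(r)=r^{2\alpha}+D(r)^\gamma$,
\begin{equation}\label{e:frequency}
\Big|(\log I)'-\frac{2Q}D\Big|
+\Big|\Big(\log\frac H{r^n}\Big)'-\frac{2I}r\Big|\le C\psi' .
\end{equation}
\end{proposition}

\begin{proof}
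Let $E=\int_{\de B_r}(\de_\nu u)^2\le D'$, $F=\int_{\de B_r}u\,\de_\nu u$ and
$\eps(r)=\sup_{B_r}|\nabla u|^2$. By Proposition~\ref{p:alpha}, $D$ and $H$
are $C^1$, and $H'=nH/r+2F$. The outer and inner variations, computed in
Appendix~\ref{a:variations}, give
\begin{equation}\label{e:variations}
D\le C\sqrt{EH},\qquad |F-D|\le C\eps\sqrt{EH},\qquad
\Big|D'-\frac{n-1}rD-2E\Big|\le C\eps\Big(\frac Dr+D'\Big).
\end{equation}
Since $z\in\Gamma$, $u$ is not constant in any $B_r$. Hence $D>0$, and then
$E,H>0$. Moreover
\[
\frac{|F-D|}H\le C\eps\frac{E}{\sqrt{EH}}\le C\eps\frac{D'}D,
\qquad\quad
\frac QD=\frac ED-\frac FH+\frac{D-F}H .
\]
Inserting these in $(\log I)'=1/r+D'/D-H'/H$ and in
$(\log(H/r^n))'=2F/H$, we find that the left-hand side of
\eqref{e:frequency} is at most $C\eps\,(1/r+D'/D)$.

It remains to estimate $\eps$. By Proposition~\ref{p:alpha},
$[\nabla u]_{\alpha,B_{r_0}^+}\le C$ and $\eps\le Cr^{2\alpha}$. Consequently
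$|\nabla u|^2\ge\eps/4$ on the intersection of $B_r^+$ with a ball of radius
$c\,\eps^{1/(2\alpha)}\le r$, centered at a point of $\overline{B_r^+}$ where
$|\nabla u|$ is maximal. This gives $D\ge c\,\eps^{1/\gamma}$ with
$1/\gamma=1+\frac{n+1}{2\alpha}$. Therefore
$\eps\,(1/r+D'/D)\le C(r^{2\alpha-1}+D^{\gamma-1}D')\le C\psi'$.
\end{proof}

Note that $\psi(r)$ is bounded by a constant times a positive power of $r$,
because $D(r)\le Cr^{n+1}$. We measure the failure of homogeneity by
\[
\delta(z,r)=
\frac{\int_{B_r(z)}\big((x-z)\cdot\nabla u-I(z,r)\,u\big)^2\dd x}
{\int_{B_r(z)}u^2\dd x},
\]
which is a continuous function of $z\in K$.

\begin{corollary}\label{c:frequency}
The function $e^{C\psi}I$ is nondecreasing, and $c\le I\le C$ on $(0,r_0]$.
There is $q>0$ such that, for $0<s\le r\le r_0$,
\begin{gather}
\|u\|_r^2\le C(r/s)^q\,\|u\|_s^2,\label{e:doubling}\\
c\,\|u\|_r\le r\|\nabla'u\|_r\le r\|\nabla u\|_r\le C\|u\|_r,
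\label{e:twosided}\\
\sum_{j\ge0}\delta(z,2^{-j}r)\le C.\label{e:sum}
\end{gather}
\end{corollary}

\begin{proof}
Monotonicity follows from \eqref{e:frequency}. As $I(\cdot,r_0)$ is continuous
on $K$, we obtain $I\le C$. Integrating the second part of
\eqref{e:frequency}, we get
$c\,(r/s)^n\le H(r)/H(s)\le C(r/s)^{q-1}$ for some $q$. Hence $\|u\|_r^2$ is
comparable to $rH(r)$. This proves \eqref{e:doubling} and, since $I\le C$, the
last inequality in \eqref{e:twosided}. For the first one, \eqref{e:doubling}
and \eqref{e:alpha} give
$\|u\|_r\le C\|u\|_{\theta r}\le Cr\|\nabla'u\|_r$. In particular $I\ge c$.

Since $\log I$ is bounded, \eqref{e:frequency} shows that $\omega:=Q/D+|I'|$
satisfies $\int_0^{r_0}\omega\le C$. For $s\le r$ we have
$s^2Q(s)\le Cs\,\omega(s)H(s)$, $(I(r)-I(s))^2\le C\int_s^r\omega$ and
$H(s)\le CH(r)$. Thus
\[
\|x\cdot\nabla u-I(r)u\|_r^2
\le2\int_0^r\Big(s^2Q(s)+\big(I(r)-I(s)\big)^2H(s)\Big)\dd s
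\le CH(r)\int_0^rs\,\omega(s)\dd s .
\]
So $\delta(z,r)\le C\int_0^r(s/r)\,\omega(s)\dd s$, and \eqref{e:sum} follows
by summing a geometric series.
\end{proof}

\subsection{Blowup profiles}
The next bound is well known for the linear problem \cite{AC,ACS}. We include
a proof. It follows the reduction to two variables in \cite[Chapter 9]{PSU},
with Poincar\'e's inequality in place of the Alt--Caffarelli--Friedman
formula.

\begin{lemma}\label{l:gap}
For every $z\in K$, $\kappa:=\lim_{r\downarrow0}I(z,r)\ge3/2$.
\end{lemma}

\begin{proof}
Let $v_r(x)=u(z+rx)\big(\fint_{B_r(z)}u^2\big)^{-1/2}$. By \eqref{e:alpha} at
radius $r/\theta$, \eqref{e:twosided} and \eqref{e:doubling}, the $v_r$ are
bounded in $C^{1,\alpha}(\overline{B_1^+})$ for small $r$. Along a sequence
$r\downarrow0$ they converge in $C^1(\overline{B_1^+})$ to a function
$v\not\equiv0$, which we extend evenly. As $\nabla u(z)=0$, $v$ is harmonic in
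$B_1^+$ and $\nabla v(0)=0$. Moreover $v\ge0$ and $v\,\de_{n+1}v=0$ on $B_1'$,
by \eqref{e:bc}. Since $\delta(z,r)\to0$, we have $x\cdot\nabla v=\kappa v$.
So $v$ is $\kappa$-homogeneous and $\kappa>1$; we extend it to $\R^{n+1}$ by
homogeneity.

Assume that $\kappa<2$. The vectors $e\in\R^n$ with
$\int_{\de B_1}\de_ev=0$ form a subspace of dimension at least $n-1$. For such
an $e$, the function $w=\de_ev$ is continuous and $(\kappa-1)$-homogeneous. It
vanishes on $\{v=0\}\cap\R^n$, and is harmonic elsewhere by even reflection.
Hence, on the sphere $\de B_1$,
\[
-\Delta_{\de B_1}w=\lambda w\quad\text{in }\{w\ne0\},\qquad
\lambda=(\kappa-1)(\kappa+n-2)<n .
\]
Testing with $w_t=\operatorname{sign}(w)(|w|-t)_+$, $t>0$, gives
$\int_{\de B_1}|\nabla_{\de B_1}w_t|^2\le\lambda\int_{\de B_1}w^2$. The first
nonzero eigenvalue of the sphere is $n$, and $w$ has mean zero. Letting
$t\downarrow0$ we obtain $n\int_{\de B_1}w^2\le\lambda\int_{\de B_1}w^2$, that
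is, $w=0$.

Thus $v$ depends only on $x_{n+1}$ and one horizontal variable. In polar
coordinates on the corresponding half-plane,
$v=c\,s^\kappa\sin(\kappa\phi+\phi_0)$ with $c\neq0$. The condition
$v\,\de_{n+1}v=0$ says that $\sin(2\kappa\phi+2\phi_0)$ vanishes at $\phi=0$
and at $\phi=\pi$. So $2\kappa$ is an integer, and $\kappa=3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,\textup{(i)}]
By monotonicity and Lemma~\ref{l:gap}, $I(r)\ge3/2-C\psi(r)$. Since $\psi/r$
and $\psi'$ are integrable on $(0,r_0)$, \eqref{e:frequency} gives
$H(r)\le Cr^{n+3}$, and so $D(r)\le Cr^{n+2}$. By \eqref{e:alpha},
\[
\sup_{B_{\theta r}(z)}|u|\le Cr^{3/2}\qquad\text{for all }z\in K,\ r\le r_0 .
\]
As $K$ is arbitrary, Lemma~\ref{l:growth} applies with $\beta=1/2$ near every
point of $\Gamma$. Away from $\Gamma$ we use Lemma~\ref{l:basic}(i).
\end{proof}

\section{The structure of the free boundary}\label{s:fb}

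We prove part (ii) of Theorem~\ref{t:main} in the following more precise form.

\begin{theorem}\label{t:fb}
Let $K\subset\Gamma(u)$ be compact. Then $\cH^{n-1}(K)<\infty$, and
\[
\cL^{n+1}\big(\{x\in\R^{n+1}:\dist(x,K)<r\}\big)\le Cr^2
\qquad\text{for all }r\in(0,1).
\]
Moreover, $\cH^{n-1}$-almost all of $K$ is covered by countably many
$(n-1)$-dimensional Lipschitz graphs.
\end{theorem}

\subsection{Flatness}
The equation enters the proof only through the following property.

\begin{definition}\label{d:flat}
A Borel set $X\subset\R^n$ with $\diam X\le1$ is \emph{$(q,M)$-flat} if there
are affine hyperplanes $\Pi(z,r)\subset\R^n$, for $z\in X$ and $0<r\le1$, and
Borel functions $\delta_j:X\to[0,\infty)$, for $j\ge0$, such that
$\sum_j\delta_j\le M$ on $X$ and
\begin{equation}\label{e:flat}
\dist^2\big(x,\Pi(z,r)\big)\le\Big(\frac{2^{-j}}r\Big)^q\,4^{-j}\,\delta_j(x)
\qquad\text{whenever }x,z\in X,\ \max\{|x-z|,r\}\le2^{-j}.
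\end{equation}
\end{definition}

If $Y\subset X$ is Borel and $\diam Y\le2^{-J}$, then rescaling shows that
\begin{equation}\label{e:rescale}
2^JY\text{ is }(q,M')\text{-flat},\qquad
M'=\sup_Y\sum_{j\ge J}\delta_j\le M .
\end{equation}

\begin{proposition}\label{p:flat}
Let $K$, $r_0$, $q$ be as in Section~\ref{s:optimal}, and let $r_1=r_0/3$. If
$K_1\subset K$ is compact and $\diam K_1\le r_1$, then $r_1^{-1}K_1$ is
$(q,M)$-flat for some $M$.
\end{proposition}

\begin{proof}
Fix $z\in K_1$ and $r\le r_1$. Choose $b\in\R^n$ so that each component of
$\nabla'u-bu$ is orthogonal to $u$ in $L^2(B_r(z))$. Then
$|b|\,\|u\|_r\le\|\nabla'u\|_r$, so $|b|\le C/r$ by \eqref{e:twosided}.
Applying \eqref{e:twosided} at a radius $s\le r$, we get
\[
\|u\|_s\le Cs\|\nabla'u\|_s\le Cs\|\nabla'u-bu\|_r+C\frac sr\|u\|_s .
\]
Take $s/r$ to be a small constant, absorb the last term, and use
\eqref{e:doubling}. It follows that one component $f=\de_iu-b_iu$ satisfies
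$\|f\|_r\ge c\|u\|_r/r$. Define
\[
\Pi(z,r)=\Big\{p\in\R^n:\int_{B_r(z)}f(x)\,(x-p)\cdot\nabla u(x)\dd x=0\Big\}.
\]
This is a hyperplane, because its normal $\int_{B_r(z)}f\,\nabla'u$ has $i$-th
component $\|f\|_r^2$. As $f$ is orthogonal to $u$, for all $p\in\R^n$ and
$\lambda\in\R$ we have
\[
\|f\|_r^2\,\dist\big(p,\Pi(z,r)\big)
\le\Big|\int_{B_r(z)}f\,\big((x-p)\cdot\nabla u-\lambda u\big)\dd x\Big|
\le\|f\|_r\,\big\|(x-p)\cdot\nabla u-\lambda u\big\|_r .
\]
Now let $p\in K_1$ and $\max\{|p-z|,r\}\le R\le r_1$, so that
$B_r(z)\subset B_{2R}(p)\subset B_{3R}(z)$. With $\lambda=I(p,2R)$, and using
\eqref{e:doubling} once more,
\[
\dist^2\big(p,\Pi(z,r)\big)\le Cr^2\,\delta(p,2R)\,
\frac{\|u\|_{3R}^2}{\|u\|_r^2}\le C\Big(\frac Rr\Big)^qR^2\,\delta(p,2R).
\]
For $R=2^{-j}r_1$ this is \eqref{e:flat} after scaling, with
$\delta_j(p/r_1)=C\delta(p,2^{1-j}r_1)$. These functions have bounded sum by
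\eqref{e:sum}.
\end{proof}

In the next three subsections all sets and balls lie in $\R^n$, and $u$ plays
no role.

\subsection{An entropy inequality}
Let $G_t(y)=(2\pi t)^{-n/2}e^{-|y|^2/(2t)}$. For a compactly supported
probability measure $\mu$ on $\R^n$, set $\rho_t=G_t*\mu$ and
\[
\lambda_t(y)=\min_\Pi\frac1{t\,\rho_t(y)}
\int\dist^2(x,\Pi)\,G_t(y-x)\dd\mu(x),
\]
the minimum being over affine hyperplanes. If $\mu$ is spread evenly over a
hypersurface of area $S$, then $\sqrt s\,\sup\rho_s$ is of order $1/S$ for
small $s$. The next lemma is therefore an upper bound on the area.

\begin{lemma}\label{l:entropy}
If $\diam\spt\mu\le2$ and $0<s<1$, then
\[
-\log\big(\sqrt s\,\sup\rho_s\big)\le
C(n)+\int_s^1\!\int_{\R^n}\lambda_t\,\rho_t\dd y\,\frac{\mathrm{d}t}t .
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_t$. Differentiating under the integral sign gives
\begin{equation}\label{e:cov}
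-t\,\nabla^2\log\rho=\Id-\Sigma,
\end{equation}
where $t\,\Sigma(y)$ is the covariance matrix of the probability measure
$\rho(y)^{-1}G_t(y-x)\dd\mu(x)$. Thus $\Sigma\ge0$, and the least eigenvalue
of $\Sigma(y)$ is $\lambda_t(y)$. Consider the entropy and the Fisher
information,
\[
\cE(t)=-\int\rho\log\rho,\qquad
\cJ(t)=\int\rho\,|\nabla\log\rho|^2=-\int\rho\,\Delta\log\rho .
\]
By \eqref{e:cov}, $0\le t\cJ\le n$. Since $\de_t\rho=\frac12\Delta\rho$, we
have the pointwise identities
\[
\big(\de_t-\tfrac12\Delta\big)(\rho\log\rho)=-\tfrac12\rho\,|\nabla\log\rho|^2,
\qquad
\big(\de_t-\tfrac12\Delta\big)\big(\rho\,|\nabla\log\rho|^2\big)
=-\rho\,|\nabla^2\log\rho|^2 .
\]
They can be integrated over $\R^n$, because $\rho$ has Gaussian decay and
$\log\rho$ and its derivatives grow at most polynomially. Hence $2\cE'=\cJ$
and
\[
(2\cE-t\cJ)'=-t\cJ'=\frac1t\int\rho\,|\Id-\Sigma|^2
\ge\frac1t\int\rho\,(1-\lambda_t)^2\ge\frac1t-\frac2t\int\rho\,\lambda_t .
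\]
Integrating from $s$ to $1$, we arrive at
\[
2\cE(s)\le2\cE(1)+n+\log s
+2\int_s^1\!\int\lambda_t\,\rho_t\dd y\,\frac{\mathrm{d}t}t .
\]
Finally $\cE(s)\ge-\log\sup\rho_s$, while Jensen's inequality gives
$\cE(1)\le-\int\rho_1\log G_1(\cdot-x_0)\le C(n)$ for any $x_0\in\spt\mu$.
\end{proof}

\subsection{The packing estimate}

\begin{proposition}\label{p:packing}
Let $X$ be $(q,M)$-flat. If the balls $B_{r_i}(x_i)$ are pairwise disjoint,
with $x_i\in X$ and $r_i\le1$, then
\[
\sum_ir_i^{n-1}\le C(n,q,M).
\]
\end{proposition}

\begin{proof}
We may assume that the family is finite. For each $i$, at most $16M$ indices
$j$ have $\delta_j(x_i)>1/16$. After dividing each radius by a factor of at
most $2^{16M+1}$, we may therefore assume that $r_i=2^{-j}$ for some $j$ with
$\delta_j(x_i)\le1/16$. By \eqref{e:flat}, the hyperplane $\Pi(x_i,r_i)$ then
passes within $r_i/4$ of $x_i$. So it contains a closed $(n-1)$-dimensional
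disc $\Delta_i\subset\overline{B_{r_i/2}(x_i)}$ of radius $r_i/4$ (a point, if
$n=1$). Disjointness of the balls gives
\begin{equation}\label{e:separated}
r_i+r_k\le|x_i-x_k|\le2|x-\tilde x|\qquad
\text{for }x\in\Delta_i,\ \tilde x\in\Delta_k,\ i\ne k .
\end{equation}

Let $S=\sum_i\cH^{n-1}(\Delta_i)=c(n)\sum_ir_i^{n-1}$, and let $\mu$ be the
restriction of $S^{-1}\cH^{n-1}$ to $\bigcup_i\Delta_i$. The integral of
$G_s(y-\cdot)$ over any hyperplane is at most $(2\pi s)^{-1/2}$, and the
finitely many discs are a positive distance apart. Hence
$\sqrt s\,\sup\rho_s\le1/S$ for small $s$, and Lemma~\ref{l:entropy} yields
\begin{equation}\label{e:logS}
\log S\le C(n)+\int_0^1\!\int\lambda_t\,\rho_t\dd y\,\frac{\mathrm{d}t}t .
\end{equation}

To estimate $\lambda_t(y)$ for $t<1$, let $\tilde x\in\Delta_k$ be a point of
$\spt\mu$ nearest to $y$, and take the hyperplane
$\Pi=\Pi(x_k,\max\{r_k,\sqrt t\})$. For $x\in\Delta_i$ write
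\[
y=x+\sqrt t\,\zeta,\qquad R=1+4|\zeta|,
\]
and let $j\ge0$ be the largest integer with $2^{-j}\ge\min\{R\sqrt t,1\}$. We
claim that
\begin{equation}\label{e:claim}
\frac{\dist^2(x,\Pi)}t\le\Phi_i(\zeta,t):=
\frac{r_i^2}t\,\mathbf 1_{\{r_i\le R\sqrt t\}}+2\,(2R)^{q+2}\,\delta_j(x_i).
\end{equation}
If $k=i$ and $r_i\ge\sqrt t$, then $x\in\Pi$ and there is nothing to prove.
In the remaining cases the numbers $r_i$, $r_k$, $\sqrt t$ and $|x_i-x_k|$ are
all at most $\min\{R\sqrt t,1\}$. This is clear if $k=i$; if $k\ne i$ it
follows from \eqref{e:separated} and
$|x-\tilde x|\le2|x-y|=2\sqrt t\,|\zeta|$. As $2^{-j}\le2R\sqrt t$,
\eqref{e:flat} gives $\dist^2(x_i,\Pi)\le(2R)^{q+2}\,t\,\delta_j(x_i)$. Since
$|x-x_i|\le r_i/2$, the claim follows.

Inserting \eqref{e:claim} in the definition of $\lambda_t(y)$ and changing
variables from $y$ to $\zeta$, we get
\[
\int\lambda_t\,\rho_t\dd y\le
\sum_i\mu(\Delta_i)\int\Phi_i(\zeta,t)\,G_1(\zeta)\dd\zeta .
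\]
Now fix $i$ and $\zeta$, and integrate over $t\in(0,1)$ with respect to
$\mathrm{d}t/t$. The first term of $\Phi_i$ contributes at most $R^2$. Each
value of $j$ is taken on a set of measure at most $\log(4R^2)$. Hence
\[
\int_0^1\Phi_i(\zeta,t)\,\frac{\mathrm{d}t}t
\le R^2+2\,(2R)^{q+2}\log(4R^2)\,M .
\]
The right-hand side is integrable against $G_1$. As $\sum_i\mu(\Delta_i)=1$,
\eqref{e:logS} gives $\log S\le C(n,q)(1+M)$.
\end{proof}

Taking a maximal disjoint family of balls of equal radius, we see that
\begin{equation}\label{e:cover}
X\text{ is covered by at most }Cr^{1-n}\text{ balls of radius }2r,
\qquad 0<r\le1 .
\end{equation}
Thus $\cH^{n-1}(X)\le C$, and by \eqref{e:rescale}
\begin{equation}\label{e:ahlfors}
\cH^{n-1}\big(X\cap B_r(x)\big)\le C(n,q,M)\,r^{n-1}
\qquad\text{for all }x\in\R^n,\ r>0 .
\end{equation}

\subsection{Rectifiability}

\begin{proposition}\label{p:rect}
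If $X$ is $(q,M)$-flat, then $\cH^{n-1}$-almost all of $X$ is covered by
countably many Lipschitz graphs over hyperplanes.
\end{proposition}

\begin{proof}
For $n=1$ the set $X$ is finite, so let $n\ge2$. Since $\cH^{n-1}(X)<\infty$,
by exhaustion it suffices to show that every Borel set $Y\subset X$ of
positive measure meets some Lipschitz graph in a set of positive measure. Let
$N\ge5$ be a large number, to be chosen depending only on $n$ and $q$.

\emph{Step 1: localization.} By Egorov's theorem we may assume that
$\sum_{j\ge J}\delta_j\le(4N)^{-2}$ on $Y$ for all large $J$. At
$\cH^{n-1}$-almost every $z\in Y$, the upper density
$\limsup_{r\downarrow0}r^{1-n}\cH^{n-1}(Y\cap B_r(z))$ is at least a positive
dimensional constant \cite[Theorem 6.2]{Mat}. Replace $Y$ by
$2^J(Y\cap B_{2^{-J-2}}(z))$ for such a point $z$ and a suitable large $J$. By
\eqref{e:rescale}, we are reduced to the case
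\[
Y\text{ is }\big(q,(4N)^{-2}\big)\text{-flat},\qquad\diam Y\le1/2,\qquad
\cH^{n-1}(Y)\ge c_0(n)>0 .
\]
In particular \eqref{e:ahlfors} holds for $Y$ with a constant $C(n,q)$. By
\eqref{e:flat} with $r=1$ and $j=0$, the set $Y$ lies within $1/(4N)$ of a
hyperplane, which we take to be $\{x_n=0\}$.

\emph{Step 2: stretching.} Let $Tx=(x_1,\dots,x_{n-1},Nx_n)$. Then
$\diam TY\le1$ and $|\xi|\le|T\xi|\le N|\xi|$ for all $\xi$. Therefore $TY$ is
$(q,1)$-flat, with hyperplanes $T\Pi(z,r)$ and functions
$N^2\delta_j\circ T^{-1}$. So Proposition~\ref{p:packing} applies to $TY$ with
a constant \emph{independent of $N$}.

\emph{Step 3: steep chords.} Let $Y_0$ be the set of $x\in Y$ for which there
is $y\in Y$ with $|y_n-x_n|>|y-x|/\sqrt2$. The set $Y\setminus Y_0$ lies in a
$1$-Lipschitz graph over $\{x_n=0\}$. It thus suffices to prove that
$\cH^{n-1}(Y_0)<c_0$.

For $x\in Y_0$ and $y$ as above, choose $r=r(x)=2^{-j}$ with
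$r/2<|y-x|\le r$, and let $\nu$ be a unit normal to $\Pi(x,r)$. By
\eqref{e:flat},
\[
|(w-x)\cdot\nu|\le\frac r{2N}\qquad\text{for all }w\in Y\text{ with }
|w-x|\le r .
\]
So the unit vector $e=(y-x)/|y-x|$ satisfies $|e\cdot\nu|\le1/N$ and
$|e\cdot e_n|>1/\sqrt2$, whence $|\nu\pm e_n|\ge1/2$. The set
$Y\cap T^{-1}B_r(Tx)$ is contained in
\[
B_r(x)\cap\{w:|(w-x)\cdot e_n|\le r/N\}\cap\{w:|(w-x)\cdot\nu|\le r/N\}.
\]
The two slabs are uniformly transversal, so this intersection is covered by
$C(n)N^{n-2}$ balls of radius $r/N$. By \eqref{e:ahlfors},
\[
\cH^{n-1}\big(Y\cap T^{-1}B_r(Tx)\big)\le C(n,q)\,\frac{r^{n-1}}N .
\]
By Vitali's covering lemma there are points $x_i\in Y_0$, with radii
$r_i=r(x_i)$, such that the balls $B_{r_i}(Tx_i)$ cover $TY_0$ and the balls
$B_{r_i/5}(Tx_i)$ are disjoint. By Step 2,
\[
\cH^{n-1}(Y_0)\le\frac{C(n,q)}N\sum_ir_i^{n-1}\le\frac{C(n,q)}N,
\]
which is less than $c_0$ if $N$ is large.
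\end{proof}

\subsection{Proof of Theorem~\ref{t:fb}}
By Proposition~\ref{p:flat}, $K$ is a finite union of dilates of $(q,M)$-flat
sets. By \eqref{e:cover}, for every $r\in(0,1)$ it is covered by $Cr^{1-n}$
balls of radius $r$. This gives $\cH^{n-1}(K)<\infty$ and the bound on the
tubular neighborhoods in $\R^{n+1}$. Rectifiability follows from
Proposition~\ref{p:rect}. Since $\Gamma$ is relatively closed in $B_1'$, it is
exhausted by the compact sets $\Gamma\cap\overline{B_R}$, $R<1$, and
Theorem~\ref{t:main}\,(ii) follows as well.\qed

\appendix
\section{Variation formulas}\label{a:variations}

We prove \eqref{e:variations}. Let $W=\sqrt{1+|\nabla u|^2}$. In $B_r^+$ the
minimal surface equation gives
\[
\dv\Big(\frac{u\nabla u}W\Big)=\frac{|\nabla u|^2}W,\qquad
\dv\Big((W-1)\,x-\frac{(x\cdot\nabla u)\nabla u}W\Big)
=(n+1)(W-1)-\frac{|\nabla u|^2}W .
\]
Both vector fields are continuous up to the boundary by
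Proposition~\ref{p:alpha}, and their normal components vanish on $B_r'$ by
\eqref{e:bc}. We apply the divergence theorem in $B_r\cap\{x_{n+1}>t\}$ and
let $t\downarrow0$. By symmetry,
\begin{gather}
\int_{B_r}\frac{|\nabla u|^2}W=\int_{\de B_r}\frac{u\,\de_\nu u}W,
\label{e:outer}\\
r\int_{\de B_r}\Big(W-1-\frac{(\de_\nu u)^2}W\Big)
=\int_{B_r}\Big((n+1)(W-1)-\frac{|\nabla u|^2}W\Big).\label{e:inner}
\end{gather}
In $\overline{B_r}$ we have $1\le W\le\sqrt{1+L^2}$, $|1-1/W|\le\eps$ and
$\big|2(W-1)-|\nabla u|^2\big|\le\eps|\nabla u|^2$. So \eqref{e:outer} and the
Cauchy--Schwarz inequality give $D\le C\sqrt{EH}$ and
$|F-D|\le\eps\,(D+\sqrt{EH})\le C\eps\sqrt{EH}$. Multiplying \eqref{e:inner}
by $2/r$ and using $E\le D'$ gives the last inequality in
\eqref{e:variations}.

\end{document}
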